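# Orienting the Hilbert scheme of points by reduction to the diagonal

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Levine's theorem that a spin structure on a smooth projective threefold, over any field, canonically orients the Hilbert scheme of points. The longest part of the existing proof is commutative algebra over the possibly non-reduced Hilbert scheme. We remove it by observing that the structure sheaf of the universal subscheme comes from that of the diagonal by a pullback and a finite flat pushforward. The theorem then follows from one exact sequence.

## 1. Introduction

Let $X$ be a smooth projective threefold over a field $k$, and let $n\ge1$. Put $H=\operatorname{Hilb}^n(X)$ and $Y=H\times X$. Let $i:Z\hookrightarrow Y$ be the universal subscheme, with ideal sheaf $I$, and let
$$p:Y\to H,\qquad \pi:Z\to H,\qquad q:Z\to X$$
be the projections. The map $\pi$ is finite and flat of degree $n$, so $V=\pi_*\mathcal O_Z$ is a vector bundle of rank $n$. We write $\omega$ both for $\omega_{X/k}$ and for its pullback to $Y$.

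The complex underlying the Donaldson–Thomas obstruction theory [Th, BF] is
$$E=Rp_*(F\otimes\omega)[2],$$
where $F$ is defined by the triangle
$$F\to R\mathcal Hom(I,I)\xrightarrow{\ \operatorname{Tr}\ }\mathcal O_Y\to F[1].$$

**Theorem** (Levine [Le, Theorem 5.2]). *The complex $E$ is perfect of rank $0$, and there is a canonical isomorphism*
$$\det E\;\cong\;(\det V)^{\otimes-2}\otimes \operatorname{Nm}_\pi(q^*\omega)^{\otimes-1}.\tag{1}$$
*Hence a spin structure $\rho:\omega\xrightarrow{\sim}L^{\otimes2}$ on $X$ gives a canonical isomorphism*
$$\rho_{\operatorname{Hilb}}:\det E\xrightarrow{\ \sim\ }\big[\det V\otimes \operatorname{Nm}_\pi(q^*L)\big]^{\otimes-2}.$$

Here "canonical" means independent of auxiliary choices and compatible with isomorphisms of the data. We check this in §5, where we also obtain the equivariant version [Le, Theorem 6.3].

### Previous work

Over $\mathbb C$, Nekrasov and Okounkov [NO] proved existence results for square roots of virtual canonical bundles. Joyce and Upmeier [JU] constructed natural isomorphism classes of square roots by gauge theory. Toda treated Hilbert schemes of points on complex Calabi–Yau threefolds (see [Le, §1]).

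Levine adapted Toda's argument to prove the theorem above, which underlies the quadratic Donaldson–Thomas invariants of [LV]. His is the only proof of the full statement that I know. It expands $E$ into three terms in $K$-theory and uses Serre duality and a norm formula of Deligne.

The main difficulty is to trivialize $\det\mathcal O_Z$ on $H\times X$. Levine does this by proving a relative Hartogs theorem over arbitrary bases of finite type [Le, Lemmas 2.1–2.3 and Proposition 2.4]. That argument uses associated primes under flat maps, a construction of regular sequences, Chevalley's semicontinuity theorem, a flatness criterion for Cohen–Macaulay families, and a reduction to smooth bases. One could instead quote general theorems on depth in flat families, but this only moves the work elsewhere.

### What is new

The contribution of this note is a proof that needs no relative Hartogs theorem, whether proved or quoted. The norm formula, which the earlier proof needs anyway, already reduces the triviality of $\det\mathcal O_Z$ to that of $\det\mathcal O_\Delta$ on the smooth scheme $X\times X$. There it is immediate (Lemma 2). The same step shows that $\mathcal O_Z$ is perfect. We also replace the $K$-theoretic expansion by one short exact sequence, and use Serre duality only once.

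The ingredients are classical. The norm formula is Deligne's [De, §7.1], and we prove it in full in §2. Resolving a sheaf by means of the diagonal goes back to Beilinson [Be], and Ross [Ro] uses reduction to the diagonal to study incidence line bundles. The exact sequence in §4 is of a kind familiar from the theory of stable pairs [PT].

### Conventions and standard facts

Schemes are quasi-projective over $k$. Vector bundles and perfect complexes have constant rank. We represent perfect complexes by bounded complexes of vector bundles, and write $K^\vee$ for the derived dual. We use the following three facts. The first two only recall the definitions needed to state the theorem.

**Determinants** [KM]. The determinant $\det K=\bigotimes_j(\Lambda^{\rm top}K^j)^{(-1)^j}$ is a line bundle graded by $\operatorname{rk}K$. We use the Koszul sign rule and fix sign conventions once and for all. Determinants commute with pullbacks and duals, and $\det(K\otimes M)\cong\det K\otimes M^{\otimes \operatorname{rk}K}$ for a line bundle $M$. They are naturally multiplicative in short exact sequences of perfect complexes. A quasi-isomorphism induces an isomorphism of determinants, obtained by cutting its acyclic cone into short exact sequences of vector bundles. In particular, an acyclic complex has canonically trivial determinant.

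**Norms** [EGA, §6.5]. Let $f:T\to S$ be finite and flat. The norm $N(b)$ of a function $b$ on $T$ is the determinant of multiplication by $b$ on $f_*\mathcal O_T$. Every vector bundle on $T$ is free locally over $S$, since finite projective modules of constant rank over a semilocal ring are free. For a line bundle $M$ on $T$, each such local generator $m$ gives a local generator $N(m)$ of $\operatorname{Nm}_fM$, subject to $N(bm)=N(b)N(m)$. The functor $\operatorname{Nm}_f$ commutes with tensor products.

**Serre duality** [Co]. For a coherent sheaf $\mathcal G$ on $Y$ there is a natural isomorphism, compatible with flat base change,
$$Rp_*R\mathcal Hom(\mathcal G,\omega)[3]\cong R\mathcal Hom(Rp_*\mathcal G,\mathcal O_H).$$

## 2. The norm formula

**Lemma 1.** *Let $f:T\to S$ be finite and flat of degree $n$, and put $D=\det f_*\mathcal O_T$. If $K$ is a perfect complex of rank $r$ on $T$, then $f_*K$ is perfect of rank $nr$. There is a canonical isomorphism, natural for quasi-isomorphisms,*
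$$\theta_K:\ D^{\otimes r}\otimes\operatorname{Nm}_f(\det K)\xrightarrow{\ \sim\ }\det f_*K .$$

*Proof.* The functor $f_*$ is exact and sends bundles of rank $r$ to bundles of rank $nr$. This gives the first assertion.

Suppose that $K$ is a vector bundle. Locally over $S$, choose a basis $e_1,\dots,e_r$ of $K$. It identifies $(f_*\mathcal O_T)^{\oplus r}$ with $f_*K$, and so gives an isomorphism $\alpha_e:D^{\otimes r}\to\det f_*K$. Set
$$\theta_K\big(\delta\otimes N(e_1\wedge\dots\wedge e_r)\big)=\alpha_e(\delta).$$
Write $f$ locally as a ring map $A\to B$. Independence of the basis is the identity
$$\det\nolimits_A(u)=N(\det\nolimits_B u)\qquad\text{for }u\in GL_r(B).\tag{2}$$

To prove (2) we may assume that $A$ is local, so that $B$ is semilocal. Gaussian elimination works over $B$: by the Chinese remainder theorem, adding suitable multiples of the other rows to the first makes the top left entry a unit. Hence $u$ is a product of triangular matrices. Both sides of (2) are multiplicative, and for triangular $u$ both equal $\prod_jN(u_{jj})$. This proves (2), so the local maps $\theta_K$ glue.

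For an exact sequence $0\to K'\to K\to K''\to0$ of bundles we have $\theta_K=\theta_{K'}\otimes\theta_{K''}$, as one sees by extending a basis of $K'$ to one of $K$. The sign rules also agree. Interchanging factors of ranks $r$ and $s$ contributes $N((-1)^{rs})=(-1)^{nrs}$ in the source of $\theta$, and the same sign $(-1)^{nr\cdot ns}$ in the target.

For a bounded complex of bundles, define $\theta_K=\bigotimes_j\theta_{K^j}^{(-1)^j}$. The determinant of a quasi-isomorphism is built from short exact sequences and interchanges of factors, so $\theta$ commutes with it. ∎

## 3. The determinant of the universal ideal

**Lemma 2.** *The sheaf $I$ is perfect of rank $1$, and $\det I\cong\mathcal O_Y$ canonically.*

*Proof.* Let $R\to\mathcal O_\Delta$ be a finite resolution by vector bundles on the smooth scheme $X\times X$. It is acyclic on $U=(X\times X)\setminus\Delta$. So $R$ has rank $0$, and $\det R$ is canonically trivial on $U$. Since $X\times X$ is normal and $\Delta$ has codimension $3$, this trivialization and its inverse extend uniquely. We obtain
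$$\tau:\det R\xrightarrow{\ \sim\ }\mathcal O_{X\times X}.$$

Now consider the maps
$$H\times X\xleftarrow{\ f=\pi\times1\ }Z\times X\xrightarrow{\ g=q\times1\ }X\times X .$$
The terms of $R$ and the sheaf $\mathcal O_\Delta$ are flat over the first factor $X$, and $g$ is a base change in that factor. Therefore $g^*R$ resolves $g^*\mathcal O_\Delta=\gamma_*\mathcal O_Z$, where $\gamma=(1,q):Z\to Z\times X$ is the graph of $q$.

The map $f$ is finite and flat, and $f\gamma=i$. Hence $f_*g^*R$ is a finite resolution of $\mathcal O_Z$ by vector bundles on $Y$. By Lemma 1 with $r=0$, it has rank $0$, and $\tau$ gives
$$\det\mathcal O_Z\;\cong\;\operatorname{Nm}_f(g^*\det R)\;\cong\;\operatorname{Nm}_f(\mathcal O_{Z\times X})=\mathcal O_Y .$$
The lemma follows from the sequence $0\to I\to\mathcal O_Y\to\mathcal O_Z\to0$. ∎

## 4. Proof of the theorem

Choose a finite resolution $P\to I$ by vector bundles. The augmentation defines a map of complexes
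$$a:\mathcal O_Y\to\mathcal Hom(P,I)=P^\vee\otimes I,$$
which represents the identity section of $R\mathcal Hom(I,I)$. Let $b:\mathcal O_Y\to P^\vee$ be its composite with the inclusion $P^\vee\otimes I\subset P^\vee$. This inclusion has cokernel $P^\vee\otimes\mathcal O_Z$, so there is a short exact sequence of complexes
$$0\to\operatorname{Cone}(a)\to\operatorname{Cone}(b)\to P^\vee\otimes\mathcal O_Z\to0.\tag{3}$$

Apply $Rp_*(-\otimes\omega)[2]$. We compute it with Čech complexes for a finite affine cover of $X$, so that the result is again a short exact sequence. Its three terms are as follows.

1. Since $\operatorname{Tr}(\mathrm{id})=\operatorname{rk}I=1$, the map $a$ splits the trace. So the composite $F\to R\mathcal Hom(I,I)\to\operatorname{Cone}(a)$ is an isomorphism in the derived category. The first term is therefore $E$.

2. The map $b$ is dual to $P\to\mathcal O_Y$, whose cone resolves $\mathcal O_Z$. So $\operatorname{Cone}(b)\cong R\mathcal Hom(\mathcal O_Z,\mathcal O_Y)[1]$. By Serre duality, the second term is $V^\vee$.

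3. The third term is $\pi_*W[2]$, where $W=i^*P^\vee\otimes q^*\omega$.

Thus the short exact sequence represents a triangle
$$E\to V^\vee\to\pi_*W[2].\tag{4}$$

By Lemma 2, $W$ has rank $1$ and determinant $q^*\omega$. By Lemma 1, $\pi_*W$ is perfect of rank $n$, with determinant $\det V\otimes\operatorname{Nm}_\pi(q^*\omega)$. So (4) shows that $E$ is perfect of rank $n-n=0$, and that
$$\det E\;\cong\;\det(V^\vee)\otimes(\det\pi_*W)^{-1}\;\cong\;(\det V)^{\otimes-2}\otimes\operatorname{Nm}_\pi(q^*\omega)^{\otimes-1}.$$
This is (1). A spin structure $\rho$ identifies $\operatorname{Nm}_\pi(q^*\omega)$ with $\operatorname{Nm}_\pi(q^*L)^{\otimes2}$, which gives $\rho_{\operatorname{Hilb}}$. ∎

## 5. Canonicity and equivariance

The only choices made were the resolutions $R$ and $P$ and the affine cover. Any two resolutions are dominated by a third, and any two covers have a common refinement. The maps $\tau$ and $\theta$ commute with quasi-isomorphisms. The sequence (3) is functorial in $P$, and its Čech complexes are compatible with refinement. Hence (1) is independent of the choices. It follows that $\rho_{\operatorname{Hilb}}$ is compatible with isomorphisms of triples $(X,L,\rho)$.

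**Corollary** (cf. [Le, Theorem 6.3]). *Let a group scheme $G$ of finite type over $k$ act on $X$. Then (1) is equivariant for the natural linearizations. If $L$ is $G$-linearized and $\rho$ is equivariant, then $\rho_{\operatorname{Hilb}}$ is equivariant.*

*Proof.* Let $T$ be an affine $k$-scheme of finite type, and let $\sigma$ be a $T$-automorphism of $X\times T$. Once $\tau$ is given, every step of the construction commutes with the flat base change $T\to\operatorname{Spec}k$ and with transport of structure by $\sigma$. So $\sigma$ preserves the pullback of (1), provided that it preserves the pullback $\tau_T$ of $\tau$.

The trivializations $\sigma^*\tau_T$ and $\tau_T$ agree on $U\times T$, where both are the canonical trivialization for an acyclic complex. Their ratio is therefore $1$, because
$$\Gamma(X\times X\times T,\mathcal O)=\Gamma(X\times X,\mathcal O)\otimes_k\mathcal O(T)\longrightarrow\Gamma(U,\mathcal O)\otimes_k\mathcal O(T)=\Gamma(U\times T,\mathcal O)$$
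is injective.

Now let $T$ run through the affine open subsets of $G$, with $\sigma$ given by the action. This proves that (1) is equivariant. The last assertion follows from the functoriality of the norm. ∎
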